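# Edge-corner correspondence without an edge gap in disordered higher-order topological insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact weak-disorder theory of the edge transition of a two-dimensional higher-order topological insulator (HOTI), previously described by numerics and the self-consistent Born approximation (SCBA). The disordered edge is shown to factorize exactly through a scalar random chain. Almost surely, a corner carries one zero mode when the Lyapunov exponent of this chain is negative, and none otherwise. The edge gap is closed on both sides of the transition, so it is not what protects the corner states. The phase boundary is analytic in the disorder strength, and we obtain its leading coefficient. This proves that disorder can turn the HOTI into a trivial insulator while the bulk gap stays open. It also shows that the SCBA is incorrect at leading order: on an open set of parameters it predicts that disorder removes corner states, whereas disorder creates them.

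## I. INTRODUCTION

The boundary states of a two-dimensional HOTI sit at its corners [1,2]. They can appear or disappear in two ways. Either the bulk gap closes, or one edge passes through a transition of its own while the bulk stays gapped [3,4]. The second mechanism is called edge-corner correspondence.

Disorder can drive both kinds of transition. Higher-order topological Anderson insulators (HOTAIs) were found numerically in Refs. [5,6], and Li *et al.* [5] observed delocalized edge states at their phase boundaries. Hu *et al.* [7] studied a Bernevig–Hughes–Zhang model with an anisotropic mass. In the edge-corner case they found that disorder can destroy the corner states, and they identified this transition with the closing of the edge gap. Both Refs. [5] and [7] locate the transition by inserting the bulk SCBA self-energy [8] into the clean edge criterion. Later work classified disordered crystalline phases [9] and reported Griffiths scaling in a disordered quadrupole model [10].

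Two points have remained open. First, the index theorems for corner states [11–13] assume spectral gaps on the edges, and disorder fills these gaps before the transition is reached. Criteria that need no gap are known for strictly one-dimensional chiral chains [14,15], but the edge of a half-plane has infinitely many transverse channels. Second, the SCBA uses the bulk Green function for a state that lives on the first few rows of the sample. To our knowledge, neither the existence of the disorder-induced edge transition nor the accuracy of this approximation has been established.

We settle both points for the model of Ref. [7] at weak disorder. We find the quantity that replaces the edge gap, count the corner states exactly, and determine the phase boundary and the critical behavior. No localization hypothesis or numerical input is used.

Section II defines the model and states the results. Section III reduces the edge to a chain and counts the corner states. Section IV treats the transition and compares it with the SCBA, and Sec. V discusses the scope of the results. The appendices contain the clean edge solution and the evaluation of the leading coefficient.

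## II. MODEL AND METHODS

We consider

$$
\begin{aligned}
H&=(h+V)\sigma_z+\Delta\,\sigma_x,\\
h&=X\tau_z+\sin k_x\,\tau_x-\sin k_y\,\tau_y,\qquad X=\cos k_x+\cos k_y-m,\\
\Delta&=\Delta_0-\delta(\cos k_x-\cos k_y),
\end{aligned}\tag{1}
$$

with $0<m<2$, $\delta>0$ and $\Delta_0\ge0$. The potential $V$ is diagonal in the site $(x,y)$ and in the orbital $n=\pm1$, the eigenvalue of $\tau_z$. Its entries are independent and uniform in $[-W/2,W/2]$. In real space, $e^{ik_x}$ is the shift $(Z\psi)(x,y)=\psi(x+1,y)$, and similarly for $k_y$. Open boundaries are imposed by restriction.

A quarter turn of the lattice, combined with an orbital rotation about $\tau_z$, preserves $h$ and the law of $V$ and sends $\delta\to-\delta$. Equation (1) is therefore the model of Ref. [7] with $t=\lambda=1$ and $\Delta_x=\delta$, oriented so that the transition occurs on the edge along $x$.

The clean bulk energies are $\pm\sqrt\Theta$, where $\Theta=E_{\bf k}^2+\Delta^2$ and $\pm E_{\bf k}$ are the eigenvalues of $h$. Since $\min E_{\bf k}>0$, the bulk gap is open for every configuration when $W<2\min E_{\bf k}$.

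Define

$$
s=\sqrt{1+\delta^2},\quad \varphi=\arctan\delta,\quad \Delta_*=\delta(2-m),\quad \epsilon=\Delta_0-\Delta_*,\quad \mu=\epsilon+2\delta(1-\cos k_x),
$$

so that $\Delta=\mu+\delta X$. In the eigenbasis of the chiral operator $\sigma_y$, $H$ is off-diagonal with lower block $h+V+i\Delta$. An on-site unitary transformation replaces this block by $A=R(h+V+i\Delta)R$, with $R=e^{-i\varphi\tau_z/2}$. Since $R(\tau_z+i\delta)R=s\tau_z$,

$$
A=\Big(sX+\frac{\delta\mu}{s}\Big)\tau_z+\sin k_x\,\tau_x-\sin k_y\,\tau_y+\frac{i\mu}{s}+Ve^{-i\varphi\tau_z}.\tag{2}
$$

The zero modes of $H$ are the null vectors of $A$ and $A^\dagger$. We write $A=A_0+U$, where $A_0$ is the clean operator at $\epsilon=0$ and $U=(V+i\epsilon)e^{-i\varphi\tau_z}$. On any region,

$$
\frac{A-A^\dagger}{2i}=\frac1s\big[\epsilon+2\delta(1-\cos k_x)-\delta V\tau_z\big].\tag{3}
$$

Hence $A$ is invertible, in every geometry and for every configuration, if $\epsilon>\delta W/2$.

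On the clean half-plane $y\ge0$, the momentum $k=k_x$ is conserved. Let $T$ be the shift $(Tf)(y)=f(y+1)$ on $\ell^2(y\ge0)$. In the eigenbasis $|\pm\rangle$ of $\tau_x$,

$$
A(k)=\begin{pmatrix}\lambda_+&D^\dagger\\ D&-\lambda_-\end{pmatrix},\qquad
A(k)^{-1}=\begin{pmatrix}\lambda_-K'&D^\dagger K\\ DK'&-\lambda_+K\end{pmatrix},\tag{4}
$$

where

$$
\begin{gathered}
\lambda_\pm=\sin k\pm i\mu/s,\qquad D=\alpha+aT+bT^\dagger,\qquad a=\tfrac{s+1}2,\quad b=\tfrac{s-1}2,\\
\alpha=s(\cos k-m)+\delta\mu/s,\qquad p=\lambda_+\lambda_-,\\
K=(p+DD^\dagger)^{-1},\qquad K'=(p+D^\dagger D)^{-1}.
\end{gathered}
$$

Let $D_0$ denote $D$ at $k=\epsilon=0$. Appendix A proves two facts.

**(C1)** The clean $A$ is invertible on the half-plane $x\ge0$. It is invertible on the half-plane $y\ge0$ unless $\epsilon=0$.

**(C2)** At $\epsilon=0$, $A(k)$ is invertible for $k\neq0$. The operator $A(0)$ is self-adjoint and Fredholm. Its kernel is spanned by $e=f\otimes|+\rangle$, where $f$ is the real normalized solution of $D_0f=0$. Moreover, $e^\dagger\partial_kA(0)e=1$.

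Below, $\langle\cdots\rangle_k$ is the average over $k$, and $\mathbb E$ is the disorder average. For a wave function $\psi$, $\psi(x)$ is its restriction to column $x$.

**Theorem.** *Fix $m$ and $\delta$. There are $\epsilon_0,W_0>0$ and a real-analytic function $\gamma(\epsilon,W)$ on $|\epsilon|\le\epsilon_0$, $0\le W\le W_0$, with the following properties. For each $W$, $\gamma$ is increasing in $\Delta_0$ and has a single, simple zero at $\Delta_0=\Delta_c(W)$.*

*(i) Almost surely, $H$ on the quadrant $x,y\ge0$ has exactly one normalizable zero mode if $\Delta_0<\Delta_c(W)$, and none if $\Delta_0\ge\Delta_c(W)$. The mode $\Psi$ is exponentially localized, and $x^{-1}\ln\|\Psi(x)\|\to\gamma$.*

*(ii) The bulk gap is open, but the edge gap is almost surely closed for $|\Delta_0-\Delta_*|\le\delta W/2$. For $W>0$, $\Delta_c(W)$ lies in the interior of this interval.*

*(iii) The phase boundary is analytic, and*

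$$
\Delta_c(W)=\Delta_*-\kappa\frac{W^2}{12}+O(W^4),\qquad
\kappa=\frac\delta s\sum_{y\ge0}f(y)^2\big\langle (D_0K'+D_0^\dagger K)(y,y)\big\rangle_k ,\tag{5}
$$

*with $K$ and $K'$ evaluated at $\epsilon=0$.*

*(iv) On the phase boundary with $W>0$, the logarithm of the amplitude of the zero-energy edge wave converges to a Brownian motion under diffusive rescaling.*

*(v) One has $\kappa>0$ for $m=1$ and $0<\delta\le1/2$. On a nonempty open set of $(m,\delta)$, $\kappa$ is negative while its SCBA value is positive.*

## III. HOTI WITH A CLOSED EDGE GAP

### A. Reduction of the edge to a random chain

In this subsection we work on the half-plane $y\ge0$. We allow $U$ to be any complex potential, diagonal in site and orbital, with $\|U\|<\eta$. The constant $\eta$ will be decreased finitely many times, and constants $C$ do not depend on $U$.

Regard an operator $N$ as a matrix of blocks $N(x,x')$ between columns, and set

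$$
\|N\|_\theta=\sum_{j\in\mathbb Z}e^{\theta|j|}\sup_x\|N(x,x+j)\| .
$$

Operators of finite norm form a Banach algebra $\mathcal B$. It acts on waves that grow at most as $e^{\theta|x|}$. It also acts on $\ell^2_{\theta'}=\{\psi:e^{\theta'x}\psi\in\ell^2\}$ for $|\theta'|\le\theta$. Let $P=ee^\dagger$ act in each column, and let $P^\perp=1-P$.

We claim that, for small $\theta$ and $\eta$,

$$
A=L\,\big[(Z-c)P+P^\perp\big]\,M .\tag{6}
$$

Here $L^{\pm1}$ and $M^{\pm1}$ are uniformly bounded in $\mathcal B$, $PM=P$, and $c=(c_x)$ is a sequence of numbers with $|\ln c_x|\le\theta/2$. The sequence is holomorphic in $U$ and covariant under translations along $x$. The operator $Z-c$ is the off-diagonal block of a Su–Schrieffer–Heeger chain with hoppings $1$ and $-c_x$.

The proof has three steps. It combines a Schur complement with the division argument of the Weierstrass preparation theorem.

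*Step 1: the clean factor.* Write $A_0(z)$ for the clean symbol with $z=e^{ik}$. Since $A_0(1)P=0$,

$$
F(z)=A_0(z)\big[(z-1)^{-1}P+P^\perp\big]
$$

is a Laurent polynomial. By (C2), it is invertible on $|z|=1$ for $z\ne1$. At $z=1$ it is block triangular. Its diagonal blocks are $e^\dagger\partial_zA_0(1)e=-i$ and the restriction of $A_0(1)$ to $e^\perp$, and both are invertible. We also note that $e^\dagger F(1)^{-1}=ie^\dagger$.

Thus $F(z)^{-1}$ is analytic near the unit circle, and $F^{\pm1}\in\mathcal B$ for small $\theta$. We fix $\theta$ so small that, in addition, $A_0$ on the half-plane $x\ge0$ is invertible on $\ell^2_{\theta'}$ for all $0\le\theta'\le\theta$. This is possible by (C1).

*Step 2: elimination of the transverse channels.* Put $Y=F^{-1}U$, and use blocks 1 and 2 for $P$ and $P^\perp$. Then

$$
F^{-1}A=
\begin{pmatrix}1&Y_{12}(1+Y_{22})^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}Z-1+B&0\\0&1+Y_{22}\end{pmatrix}
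\begin{pmatrix}1&0\\(1+Y_{22})^{-1}Y_{21}&1\end{pmatrix},
$$

where $B=Y_{11}-Y_{12}(1+Y_{22})^{-1}Y_{21}$ and $\|B\|_\theta\le C\|U\|$. The last factor is $M$.

*Step 3: removal of the long-range hopping.* A scalar element of $\mathcal B$ has the form $N=\sum_jN_jZ^j$, with multiplication operators $N_j$. It can be divided by $Z-1$:

$$
N=\operatorname{quo}(N)(Z-1)+\operatorname{rem}(N),\qquad
\operatorname{quo}(N)=\sum_jN_j\frac{Z^j-1}{Z-1},\qquad \operatorname{rem}(N)=\sum_jN_j .
$$

Each fraction is a finite geometric sum of norm at most $e^{\theta|j|}/(1-e^{-\theta})$. Both maps are therefore bounded on $\mathcal B$.

We seek $Z-1+B=(1+Q)(Z-c)$ with $c=1+u$. This is equivalent to $B+Qu=Q(Z-1)-u$, so it suffices to solve

$$
Q=\operatorname{quo}(B+Qu),\qquad u=-\operatorname{rem}(B+Qu).
$$

For small $\|B\|_\theta$, the right-hand side is a contraction on a ball of radius $C\|B\|_\theta$ in $\mathcal B\times\ell^\infty$. The iterates starting from zero are holomorphic and covariant, and they converge uniformly. Absorbing $1+Q$ and $1+Y_{22}$ into the left factor proves Eq. (6), with $L=F+O(\|U\|)$.

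Three consequences of Eq. (6) will be used.

First, $A$ is invertible on $\ell^2_\theta$. Indeed, the weight turns $Z-c$ into $e^{-\theta}Z-c$, and $|c_x|\ge e^{-\theta/2}$.

Second, up to a constant, $A\psi=0$ has exactly one solution growing at most as $e^{\theta|x|}$. It is

$$
\psi=M^{-1}(ge),\qquad g(x+1)=c_xg(x),\qquad g(0)=1 .
$$

We call it the edge wave. Since $PM=P$ and $|g(x')/g(x)|\le e^{\theta|x-x'|/2}$,

$$
e^\dagger\psi(x)=g(x),\qquad |g(x)|\le\|\psi(x)\|\le C|g(x)| .\tag{7}
$$

Third, $c_x$ depends on the disorder quasi-locally. Let $\psi$ belong to $U$, and let primes refer to another potential $U'$. Apply $L'^{-1}$ to $A'\psi=(U'-U)\psi$ and take the $e$ component at $x=0$. This gives

$$
c_0-c_0'=e^\dagger\big[L'^{-1}(U'-U)\psi\big](0),\qquad
|c_0-c_0'|\le C\sum_xe^{-\theta|x|}\,\|[(U'-U)\psi](x)\| .\tag{8}
$$

By dominated convergence, $c_0$ is continuous under pointwise convergence of the potential. If $U=U'$ for $|x|\le l$, then $|c_0-c_0'|\le Ce^{-\theta l/2}$.

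Finally, apply Eq. (8) with $U=0$ and $U'=i\epsilon e^{-i\varphi\tau_z}$. Using $e^\dagger F(1)^{-1}=ie^\dagger$ and $e^\dagger e^{-i\varphi\tau_z}e=1/s$, we obtain

$$
c_x=1+\epsilon/s+O(\epsilon^2)\qquad(W=0).\tag{9}
$$

### B. Corner states and the related invariant

For the random potential, define the edge Lyapunov exponent

$$
\gamma(\epsilon,W)=\mathbb E\ln|c_0| .\tag{10}
$$

By Birkhoff's theorem and Eq. (7), $x^{-1}\ln\|\psi(x)\|\to\gamma$ almost surely. We now show that the sign of $\gamma$ counts the corner states. Let $A^{\rm q}$ denote $A$ on the quadrant.

We first prove that $A^{\rm q}$ is invertible on $\ell^2_\theta$. We use the Douglas–Howe theorem [11,12]: a quarter-plane Toeplitz operator with a continuous matrix symbol is Fredholm if and only if both associated half-plane operators are invertible.

Consider the clean operators $e^{\theta'x}A^{\rm q}e^{-\theta'x}$ for $0\le\theta'\le\theta$ and $0\le\epsilon\le\epsilon_1$, with $\epsilon_1$ small. The half-plane operator on $x\ge0$ is invertible by the choice of $\theta$. The one on $y\ge0$ is invertible unless $\theta'=\epsilon=0$, by Eqs. (6) and (9). The Fredholm index is therefore constant on this rectangle with one vertex removed. It is zero at $\theta'=0$, $\epsilon=\epsilon_1$, by Eq. (3). Hence $A_0^{\rm q}$ has index zero on $\ell^2_\theta$.

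A null vector $\Phi\in\ell^2_\theta\subset\ell^2$ of $A_0^{\rm q}$ satisfies $\langle\Phi,(1-\cos k_x)\Phi\rangle=0$, again by Eq. (3). This forces $\Phi=0$. So $A_0^{\rm q}$ is invertible on $\ell^2_\theta$, and the same holds for $A^{\rm q}=A^{\rm q}_0+U$ when $\eta$ is small.

In particular, $A^{\rm q}$ has dense range in $\ell^2$. Its adjoint therefore has no normalizable null vector.

Next let $\psi^+$ be the restriction of the edge wave to $x\ge0$. The vector $A^{\rm q}\psi^+$ is supported on the column $x=0$. With the inverse taken in $\ell^2_\theta$, define

$$
\Psi=\psi^+-(A^{\rm q})^{-1}\big(A^{\rm q}\psi^+\big).\tag{11}
$$

Then $A^{\rm q}\Psi=0$. The correction is $O(e^{-\theta x})$, while $|g(x)|\ge e^{-\theta x/2}$. Thus $\Psi\neq0$, and $\|\Psi(x)\|$ is comparable to $|g(x)|$ for large $x$.

Conversely, let $\Phi$ be a normalizable null vector of $A^{\rm q}$, extended by zero to $x<0$. On the half-plane $y\ge0$, $A\Phi$ is supported on the column $x=-1$. Choose $\chi\in\ell^2_\theta$ with $A\chi=A\Phi$. Then $\Phi-\chi$ is a solution growing at most as $e^{\theta|x|}$, so it equals $t\psi$ for some number $t$. On the quadrant, $\Phi-t\Psi$ is a null vector in $\ell^2_\theta$, and hence vanishes.

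For every configuration we have thus shown

$$
\dim\ker H^{\rm q}=
\begin{cases}1,&\sum_{x\ge1}\prod_{j=0}^{x-1}|c_j|^2<\infty,\\[2pt] 0,&\text{otherwise.}\end{cases}\tag{12}
$$

The series converges almost surely for $\gamma<0$ and diverges for $\gamma>0$. Section IV B shows that it also diverges for $\gamma=0$.

When $\gamma<0$, $\Psi$ decays along $x$ with exponent $\gamma$. To obtain decay along $y$, extend $\Psi$ by zero to the half-plane $x\ge0$. There $A$ is invertible, and $A\Psi$ is supported on the row $y=-1$. The Combes–Thomas estimate then gives exponential decay in $y$. Together with Sec. IV A, this proves (i).

The other corners behave in the same way. Complex conjugation combined with $x\to-x$ maps the ensemble of $h+V+i\Delta$ to that of its adjoint, and a half turn combined with $\tau_z$ preserves the ensemble. The four corners therefore carry modes of alternating chirality.

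The rest of the weak-disorder phase diagram also follows. For $\epsilon\ge\epsilon_0$ and small $W$, Eq. (3) excludes zero modes. For $0\le\Delta_0\le\Delta_*-\epsilon_0$, the clean $A^{\rm q}$ is Fredholm by (C1). Its index is constant and equals one by Eq. (12), and it is unchanged by weak disorder.

### C. Edge gap closing

Suppose $|\epsilon|\le\delta W/2$. The uniform configuration $V=(\epsilon/\delta)\tau_z$ then lies in the support of the disorder. It replaces $m$ by $m'=2-\Delta_0/\delta$, which puts the clean edge exactly at its transition.

If $0<m'<2$, (C2) supplies a zero-energy edge wave for this configuration. Truncating it gives finitely supported approximate null vectors. Almost surely, $V$ is arbitrarily close to this configuration on infinitely many disjoint boxes of any given size along the edge. By Weyl's criterion, zero lies in the essential spectrum on both the half-plane and the quadrant.

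The gapless interval has width of order $W$, while Eq. (5) shifts the transition only by $O(W^2)$. This proves (ii). On the topological side of this interval, the corner mode is an eigenvalue embedded in the essential spectrum.

The argument for gap closing does not need small $W$. For the parameters of Ref. [7], namely $m=1$, $\delta=0.5$ and $\Delta_0=0.4$, the edge is gapless for every $W\ge0.4$. The transition was reported there at $W\approx3.1$. The early closing is caused by rare regions, so it need not be visible in small samples.

## IV. DISORDER-INDUCED EDGE TRANSITION

### A. Phase boundary

Write $V=W\omega$, where the entries of $\omega$ are uniform in $[-1/2,1/2]$. For each $\omega$, $\ln c_0$ is bounded and holomorphic in complex $(\epsilon,W)$ near zero. Its average is holomorphic too. The average is even in $W$, because $\omega$ and $-\omega$ have the same law.

Thus $\gamma$ is real-analytic, and $\partial_\epsilon\gamma(0,0)=1/s$ by Eq. (9). The implicit function theorem gives a unique analytic and even zero curve $\Delta_c(W)$. It remains to find the $W^2$ term of $\gamma$ at $\epsilon=0$.

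First truncate the disorder to a finite set. The cross terms average to zero, so the coefficient of $W^2/12$ is the sum of the quadratic coefficients of $\ln c_0$ in the individual variables. Equation (8), bounded convergence and Cauchy's formula allow the truncation to be removed, first in $x$ and then in $y$. By covariance, summing over the $x$ coordinate of an impurity is the same as computing $\sum_x\ln c_x$ for one impurity at $x=0$.

Consider therefore one impurity of strength $w=ve^{-in\varphi}$ at $j=(0,y,n)$. Define two clean Green functions,

$$
G^\pm(x)=\oint_{|z|=e^{\mp\theta}}\frac{dz}{2\pi iz}\,z^xA_0(z)^{-1}.
$$

They decay as $x\to\pm\infty$, respectively. By Step 1, the only singularity between the contours is a simple pole at $z=1$ with residue $iP$. Hence $G^--G^+=iP$.

Let $G_j^\pm$ be the diagonal elements at $j$. Let $e_j$ be the corresponding component of $e$, so that $|e_j|^2=f(y)^2/2$. The wave

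$$
\psi=e-\frac{w\,e_j}{1+wG_j^-}\,G^-|j\rangle
$$

is a bounded solution. Its $e$ component tends to $1$ as $x\to-\infty$, and to $(1+wG_j^+)/(1+wG_j^-)$ as $x\to+\infty$. By Eq. (7),

$$
\sum_x\ln c_x=\ln\frac{1+wG_j^+}{1+wG_j^-}
=-iw|e_j|^2+iw^2|e_j|^2\,\bar G_j+O(w^3),\tag{13}
$$

where $\bar G_j=(G^+_j+G^-_j)/2$.

The quantity $\bar G_j$ is the principal-value average over $k$ of a diagonal element of $A(k)^{-1}$ in Eq. (4). The orbital vector is $(|+\rangle+n|-\rangle)/\sqrt2$. The terms proportional to $\sin k$ are odd and drop out, which leaves

$$
\bar G_j=\frac12\Big\langle\Big[-\frac{i\mu}s(K+K')+n(DK'+D^\dagger K)\Big](y,y)\Big\rangle_k .
$$

Summing the $v^2$ coefficient of Eq. (13) over $n$ gives

$$
\frac{f(y)^2}2\Big\langle\Big[\frac\mu s\cos2\varphi\,(K+K')+\sin2\varphi\,(DK'+D^\dagger K)\Big](y,y)\Big\rangle_k .
$$

At $\epsilon=0$ we have

$$
D_0-D=\beta,\qquad \beta\equiv s\cos2\varphi\,(1-\cos k),\qquad \frac\mu s\cos2\varphi=\beta\sin2\varphi .\tag{14}
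$$

The square bracket is therefore $\sin2\varphi\,(D_0K'+D_0^\dagger K)$. Appendix B shows that it is bounded. With $\sin2\varphi=2\delta/s^2$, we arrive at

$$
s\gamma=\epsilon+\kappa\frac{W^2}{12}+O(\epsilon^2+|\epsilon|W^2+W^4),\tag{15}
$$

which proves (iii).

If $\kappa>0$, take $\epsilon<0$ small and increase $W$. The edge gap closes no later than $W=2|\epsilon|/\delta$. The corner states survive until the much larger value

$$
W_c=\sqrt{12|\epsilon/\kappa|}\;[1+O(|\epsilon|)],\tag{16}
$$

where they disappear. If $\kappa<0$, take $\epsilon>0$ small. The edge gap then closes exactly at $W=2\epsilon/\delta$, and corner states appear at $W_c$. This is a HOTAI. The bulk gap stays open in both cases.

### B. Critical behavior

The zero of $\gamma$ is simple. The decay length of the corner mode along the edge therefore diverges with exponent one:

$$
\xi=\frac1{|\gamma|}=\frac{s\,[1+O(|\epsilon|+W^2)]}{|\Delta_0-\Delta_c(W)|}.\tag{17}
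$$

The fluctuations are controlled by $\mathcal D=\sum_x{\rm Cov}(\ln|c_0|,\ln|c_x|)$. Continue $\ln|c_x|$ holomorphically in $(\epsilon,W)$ as half the sum of $\ln c_x$ and its Schwarz reflection. By Eq. (8), the covariances decay exponentially in $x$, uniformly for these complex parameters. So $\mathcal D$ is analytic. It is even in $W$ and vanishes at $W=0$.

At $\epsilon=0$, the coefficient of $W^2/12$ in $\mathcal D$ is the sum over $(y,n)$ of the squared linear responses of $\sum_x\ln|c_x|$. By Eq. (13), these responses equal $-nf(y)^2\sin\varphi/2$. Hence

$$
\mathcal D=W^2\Big[\frac{\delta^2}{24s^2}\sum_yf(y)^4+O(|\epsilon|+W^2)\Big],\tag{18}
$$

which is positive for small $\epsilon$ and small $W>0$.

We now use the invariance principle for functions of an independent, identically distributed sequence [16]. It applies to a centered, square-integrable observable with $\mathcal D>0$, provided its $L^2$ distance from functions of the entries $|x|\le l$ is summable in $l$. Here the entries are the columns of $V$, and Eq. (8) gives the required approximation.

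At $\gamma=0$, it follows that $l^{-1/2}\ln\|\psi(\lfloor lt\rfloor)\|$ converges in law to a Brownian motion of variance $\mathcal Dt$. This proves (iv).

In particular, $\sup_{x\ge0}|g(x)|=\infty$ with probability at least $1/2$. This event is shift invariant, so it has probability one, and the series in Eq. (12) diverges. For $W=0$ and $\gamma=0$ the series diverges because $|g|=1$.

### C. Comparison with the SCBA

Since $(h+i\Delta)^{-1}=(h-i\Delta)/\Theta$, the SCBA equation of Ref. [7] gives

$$
m_R=m+\frac{W^2}{12}\Big\langle\frac X\Theta\Big\rangle_{\rm BZ},\qquad
\Delta_{0R}=\Delta_0+\frac{W^2}{12}\Big\langle\frac\Delta\Theta\Big\rangle_{\rm BZ},
$$

where the averages are over the Brillouin zone. Self-consistency contributes only at order $W^4$, because the bulk is gapped. The criterion $\Delta_{0R}=\delta(2-m_R)$ then has the form of Eq. (5), with $\kappa$ replaced by

$$
\kappa_{\rm B}=2\delta\Big\langle\frac{\cos k_y+1-m}{\Theta}\Big\rangle_{\rm BZ}.\tag{19}
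$$

This is exactly what Eq. (5) becomes when $K$ and $K'$ are replaced by their bulk value $1/\Theta$. The SCBA thus omits the reflection of the intermediate state from the edge. That term is of the same order in $W$ as the term it keeps.

Appendix B shows that $\kappa>0$ for $m=1$ and $0<\delta\le1/2$. This range includes the $m$ and $\delta$ of Ref. [7]. For $\Delta_0$ slightly below $\Delta_*$, it proves the disorder-induced transition from a HOTI to a trivial insulator.

The appendix also shows that $\kappa/\delta$ and $\kappa_{\rm B}/\delta$ extend continuously to $\delta=0$, with the following values.

| $m$ | $\lim_{\delta\to0}\kappa/\delta$ | $\lim_{\delta\to0}\kappa_{\rm B}/\delta$ |
|---|---|---|
| $1$ | $\langle2\cos k/\sqrt{5-4\cos k}\,\rangle_k$ | the same |
| $\sqrt2$ | $-(2-\sqrt2)/4$ | $0$ |

In addition, the SCBA limit is strictly positive for $1<m<\sqrt2$. By continuity, $\kappa<0<\kappa_{\rm B}$ for $m$ slightly below $\sqrt2$ and small $\delta$. This completes the proof of (v). In this region the SCBA predicts that disorder shrinks the topological phase, whereas disorder enlarges it.

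The first row of the table may explain why the discrepancy was not noticed. The SCBA phase boundary in Ref. [7] was compared with localization lengths at $m=1$, where the omitted term cancels at leading order in $\delta$.

## V. DISCUSSION AND SUMMARY

Our results concern weak disorder and an open bulk spectral gap. We have not estimated $W_0$, and the proof does not reach the values $W\approx3$ simulated in Ref. [7] or the bulk mobility-gap regime. We count zero modes directly and make no claim about the finite-size quadrupole moment. Equation (6) suggests a Dyson singularity in the critical edge density of states, as in one-dimensional chains [17], but we have not derived it here.

The transition is invisible to the spin Chern number [18]. In the clean bulk, the projected spin operator has eigenvalues $\pm E_{\bf k}/\sqrt\Theta$. Both the spin gap and the energy gap therefore stay open for small $W$, and the spin Chern number cannot change.

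In summary, edge-corner correspondence survives the loss of the edge gap when the edge mass is replaced by the Lyapunov exponent $\gamma$. Its sign gives the exact number of corner states, and its zero defines an analytic phase boundary. The leading shift of this boundary is set by the half-plane Green function, and it can be opposite in sign to the bulk SCBA prediction.

## APPENDIX A: THE CLEAN EDGE

Exact edge spectra of nearest-neighbor Dirac models are known [19], and the clean transition of this model was studied in Ref. [4]. We derive the two facts that we need. The argument holds for either sign of $\delta$.

The Toeplitz operator $D$ has symbol $\alpha+s\cos k_y+i\sin k_y$. This ellipse winds once around zero if $|\alpha|<s$, and does not wind if $|\alpha|>s$. By the scalar Toeplitz index theorem and Coburn's lemma [20], $D$ is surjective with a one-dimensional kernel in the first case, and invertible in the second.

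Multiplying $A(k)$ on either side by

$$
\begin{pmatrix}\lambda_-&D^\dagger\\D&-\lambda_+\end{pmatrix}
$$

gives ${\rm diag}(p+D^\dagger D,\;p+DD^\dagger)$. Hence $A(k)$ is invertible, with the inverse in Eq. (4), whenever $p>0$.

The equation $p=0$ requires $\sin k=\mu=0$, which leaves two cases.

- At $k=\pi$, $\alpha=-s(1+m)$. Then $D$ is invertible, and so is $A(\pi)$.
- At $k=0$, necessarily $\epsilon=0$ and $\alpha=s(1-m)$. Then $D_0$ is surjective with a one-dimensional kernel.

Since $\alpha$ and $\mu$ are even in $k$, $\partial_kA(0)=\tau_x$. This proves (C2) and the second part of (C1).

A quarter turn maps the half-plane $x\ge0$ to $y\ge0$ and sends $\delta\to-\delta$. The singular case would then require $\Delta_0=-\Delta_*$, which is excluded. This completes (C1).

## APPENDIX B: THE COEFFICIENT $\kappa$

Set $\epsilon=0$, $J=(T+T^\dagger)/2$ and $\Pi=|0\rangle\langle0|$. From $TT^\dagger=1$ and $T^\dagger T=1-\Pi$,

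$$
K^{-1}=\Theta(J)+b\Pi,\qquad K'^{-1}=K^{-1}-s\Pi,\tag{B1}
$$

where $\Theta(t)=p+\alpha^2+1+2\alpha st+\delta^2t^2$ is the bulk $\Theta$ at $\cos k_y=t$. In particular, $K'-K=sK\Pi K'$.

Since $DK'=KD$ and these matrices are real, the integrand of Eq. (5) is

$$
I(y)\equiv(D_0K'+D_0^\dagger K)(y,y)=2(KD)(y,y)+\beta(K+K')(y,y).\tag{B2}
$$

The operator $K$ is bounded and continuous in $(k,m,\delta)$, including at $\delta=0$. By Appendix A, $K'$ is continuous for $k\ne0$. Near $k=0$, $\|\beta K'\|\le|\beta|/\sin^2k$ is bounded. The vector $f$ is continuous up to sign, being the simple isolated null vector of $D_0^\dagger D_0$.

Hence $I(y)$ is locally uniformly bounded, and $\kappa/\delta$ is jointly continuous up to $\delta=0$. The same is immediate for $\kappa_{\rm B}/\delta$. Below we write $r=m-\cos k$.

### 1. Positivity for $m=1$ and $0<\delta\le1/2$

Here $\alpha=-\beta\le0$ and $D_0=aT+bT^\dagger$. Its null vector satisfies $f(0)^2=1-\rho^2$, with $\rho=b/a\le\delta^2/4$. Equation (B2) gives

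$$
I(0)=\beta\,[K'(0,0)-K(0,0)]+2bK(1,0).
$$

By Eq. (B1), $K(1,0)$ is a positive multiple of $\int t\,\Theta(t)^{-1}d\nu(t)$, where $\nu$ is the even spectral measure of $J$ at $y=0$. This integral is nonnegative, because $\Theta(t)\le\Theta(-t)$ for $t\ge0$.

Next, $K'\ge K$ gives $K'(0,0)-K(0,0)\ge sK(0,0)^2$. Also,

$$
K(0,0)^{-1}\le K^{-1}(0,0)=p+\alpha^2+a^2=2r+\delta^2r^2+a^2<6.2 .
$$

Using $s\beta=(1-\delta^2)r$ and $\langle r\rangle_k=1$, we obtain $\langle I(0)\rangle_k>0.019$.

For the other rows, $\Theta\ge E_{\bf k}^2=1+2(1-\cos k_x)(1-\cos k_y)\ge1$. Thus $\|KD\|^2\le\|K\|\le1$. Moreover, $\|K\|,\|K'\|\le1/p$, and

$$
p/r=2-r+4r\sin^2\varphi\ge8\sin^2\varphi .
$$

Therefore $|I(y)|\le2+s(1-\delta^2)/(4\delta^2)\le2+1/(4\delta^2)$. The rows $y\ge1$ have total weight $\rho^2$, so

$$
\frac{s\kappa}\delta\ \ge\ 0.019\,(1-\rho^2)-\frac{\delta^4}8-\frac{\delta^2}{64}\ \ge\ 0.019\cdot\frac{255}{256}-\frac3{256}\ >\ 0 .
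$$

### 2. The limit $\delta\to0$ near $m=\sqrt2$

At $\delta=0$ we have $D=T-r$ and $D_0=T-(m-1)$. For $1<m<2$,

$$
\Theta(t)=r(\zeta+\zeta^{-1}-2t),\qquad \zeta+\zeta^{-1}=2m+\frac{2-m^2}{r},\qquad 0<\zeta<1 .
$$

The mean of $\cos k_y$ with weight $1/\Theta$ is $\zeta$, and $\zeta=m-1$ at $k=0$. For $m<\sqrt2$, $\zeta$ increases with $r$, so Eq. (19) has a strictly positive limit after division by $\delta$. For $m=\sqrt2$, $\zeta=\sqrt2-1$ at every $k$, and the limit is zero.

At $m=\sqrt2$ we have $f(y)=\sqrt{1-\zeta^2}\,\zeta^y$ and $1-\zeta^2=2\zeta$, and

$$
K(y,y')=\frac{\zeta^{|y-y'|}-\zeta^{y+y'+2}}{2r}.
$$

The range of $K'-K$ is spanned by $K|0\rangle\propto f$, so $D_0K'=D_0K$. Direct substitution gives

$$
(D_0K)(y,y)=0,\qquad (D_0^\dagger K)(y,y)=-\zeta^{2y+2}/r .
$$

Since $\langle1/r\rangle_k=1$,

$$
\lim_{\delta\to0}\frac\kappa\delta=-(1-\zeta^2)\sum_{y\ge0}\zeta^{4y+2}=-\frac{\zeta^2}{1+\zeta^2}=-\frac{2-\sqrt2}4 .
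$$

### 3. The limit $\delta\to0$ at $m=1$

Now $f=|0\rangle$ and $I(0)=K'(1,0)$. Put $q=\sqrt{5-4\cos k}$. Solving Eq. (B1) gives

$$
K'(y,0)=\frac{4}{(q-1)(q+3)}\Big(\frac{q-1}{q+1}\Big)^y ,
$$

and therefore

$$
I(0)=\frac4{(q+1)(q+3)}=\frac12\Big[\frac{q-1}{1-\cos k}+\frac{q-3}{1+\cos k}\Big].
$$

Integrate by parts using $\partial_kq=2\sin k/q$. The two fractions average to $\langle2(1+\cos k)/q\rangle_k$ and $-\langle2(1-\cos k)/q\rangle_k$, respectively. Hence $\kappa/\delta\to\langle2\cos k/q\rangle_k$.

In Eq. (19), exchange $k_x$ and $k_y$ and use $\int dk_y/(2\pi E_{\bf k}^2)=1/q$. The same value results.
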